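\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{A short proof that boundary distances determine\\ triangulations and quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Haslegrave proved that a disc triangulation with no internal vertex of degree below $6$ is determined by the distances between its boundary vertices, and that the same is true of a disc quadrangulation with no internal vertex of degree below $4$. We give one short, self-contained proof of both results. It rests on a single inequality, deduced from Euler's formula: the distance from a fixed vertex is convex along the boundary, except possibly at corners.
\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that a graph is drawn in a disc, and that all we can measure is the graph distance between each two vertices on the boundary. When is this enough to recover the graph? Benjamini conjectured that it is enough for triangulations of non-positive curvature. Haslegrave \cite{Has} proved this, together with its analogue for quadrangulations, and observed that neither of the degree bounds below can be lowered.

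\begin{theorem}\label{main:tri}
A near-triangulation whose boundary is a cycle, and which has no internal vertex of degree less than $6$, is determined by the distances between its boundary vertices.
\end{theorem}
\begin{theorem}\label{main:quad}
A near-quadrangulation whose boundary is a cycle, and which has no internal vertex of degree less than $4$, is determined by the distances between its boundary vertices.
\end{theorem}

Here a near-triangulation (respectively, near-quadrangulation) is a finite simple plane graph in which every bounded face is a triangle (respectively, a quadrangle). The cyclic order of the boundary is not part of the data. Thus each theorem says that any distance-preserving bijection between the boundary vertices of two such graphs extends to an isomorphism taking faces to faces.

The original proofs treat the two cases separately, by locating and removing strips of faces along the boundary. Both theorems have since been generalised. Theorem~\ref{main:quad} was extended to two-dimensional and certain three-dimensional CAT(0) cube complexes by Haslegrave, Scott, Tamitegama and Tan \cite{HSTT}, and to all finite CAT(0) cube complexes by Chalopin and Chepoi \cite{CC}. Theorem~\ref{main:tri} was extended to finite systolic complexes by Blufstein, Chalopin and Chepoi \cite{BCC}. The arguments of \cite{CC,BCC} are the closest to ours. They remove one vertex at a time, and justify this by structure theory. Both begin with a local-to-global theorem \cite{Che00}, which shows that the graph is median or bridged respectively. The first then uses the downward cube property and the gatedness of cubes in median graphs. The second uses dismantling orders of bridged graphs \cite{Che97} and a result on cliques in their spheres.

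We show that in the plane none of this theory is needed, and that the two cases can be handled together. All we need to know about the metric is that consecutive boundary vertices $a,v,b$ satisfy
\[d(x,a)+d(x,b)\geq 2d(x,v)\]
for every vertex $x$, unless the angle at $v$ is less than $\pi$. We prove this in Section~\ref{sec:convex}, and apply it twice in Section~\ref{sec:main}: once to find a vertex that can be removed, and once to compute distances to the vertex that its removal exposes.

Several ingredients are borrowed. The idea of removing a vertex furthest from a base point, and the form of the update rule \eqref{eq:update}, come from \cite{CC,BCC}. Cutting along chords is taken from \cite{Has}, as is the way of recovering the boundary cycle, which is credited there to Scott. Lemma~\ref{corners} is a case of the combinatorial Gauss--Bonnet theorem, and applying it to a region of least area between two geodesics is a standard technique for disc diagrams; see \cite[Chapter~V]{LS} and \cite{MW}. Our contribution is the reduction of both theorems to the one inequality above, and the proof that follows relies on none of the cited results.

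We write $d_G(\cdot,\cdot)$ for graph distance in $G$, omitting the subscript when no confusion can arise. From now on, ``face'' means bounded face.

\section{Corners and convexity}\label{sec:convex}
Fix $p\in\{3,4\}$. By a \textit{disc} we mean a graph satisfying the hypotheses of Theorem~\ref{main:tri} if $p=3$, or of Theorem~\ref{main:quad} if $p=4$. Any cycle in a disc, together with everything inside it, is again a disc. A \textit{chord} is an edge joining two non-consecutive boundary vertices.

Regard each face as a regular $p$-gon, with angles $\pi-2\pi/p$. The \textit{angle} $\theta_G(v)$ of a disc $G$ at a vertex $v$ is the sum of the angles at $v$ of the faces containing it. The degree condition says exactly that $\theta_G(v)\geq2\pi$ for every internal vertex $v$. A \textit{corner} is a boundary vertex $v$ with $\theta_G(v)<\pi$.

A corner lies on at most two faces if $p=3$, and on just one if $p=4$. So if the two boundary neighbours $a,b$ of a corner $v$ are not adjacent, then the faces at $v$ are either two triangles $vaw$ and $vwb$ or a single quadrangle $vawb$; see Figure~\ref{fig:corner}. In both cases $w$ is a second common neighbour of $a$ and $b$, and we call it the vertex \textit{opposite} $v$.

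\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[ultra thick] (-0.866,0.5) -- (0,0) -- (0.866,0.5);
\draw (-0.866,0.5) -- (0,1) -- (0.866,0.5);
\draw (0,0) -- (0,1);
\filldraw (0,0) circle (0.055) node[anchor=north] {$v$};
\filldraw (-0.866,0.5) circle (0.055) node[anchor=east] {$a$};
\filldraw (0.866,0.5) circle (0.055) node[anchor=west] {$b$};
\filldraw[fill=white] (0,1) circle (0.055) node[anchor=south] {$w$};
\begin{scope}[xshift=4cm]
\draw[ultra thick] (-0.707,0.707) -- (0,0) -- (0.707,0.707);
\draw (-0.707,0.707) -- (0,1.414) -- (0.707,0.707);
\filldraw (0,0) circle (0.055) node[anchor=north] {$v$};
\filldraw (-0.707,0.707) circle (0.055) node[anchor=east] {$a$};
\filldraw (0.707,0.707) circle (0.055) node[anchor=west] {$b$};
\filldraw[fill=white] (0,1.414) circle (0.055) node[anchor=south] {$w$};
\end{scope}
\end{tikzpicture}
\caption{A corner $v$ and its opposite vertex $w$, for $p=3$ (left) and $p=4$ (right). The bold edges lie on the boundary.}\label{fig:corner}
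\end{figure}

\begin{lemma}\label{corners}
Every disc has at least $p$ corners. If it has exactly $p$, then each of them lies on only one face.
\end{lemma}
\begin{proof}
Let the disc $G$ have $n$ boundary vertices, $m$ internal vertices, $e$ edges and $f$ faces. Euler's formula $n+m-e+f=1$ and the count $2e=pf+n$ give $(p-2)f=n+2m-2$. The angles at all vertices therefore sum to $(n+2m-2)\pi$. The internal vertices account for at least $2m\pi$ of this, so
\[\sum_{v\text{ on the boundary}}\bigl(\pi-\theta_G(v)\bigr)\geq 2\pi.\]
Only corners give positive terms. Each term is at most $2\pi/p$, with equality only if $v$ lies on a single face.
\end{proof}

If $p=4$, the count $2e=pf+n$, applied to the disc inside any cycle, shows that the cycle is even. So in this case discs are bipartite.

We now prove the key inequality.

\begin{lemma}\label{convex}
Let $a,v,b$ be consecutive boundary vertices of a disc $G$, and suppose that $v$ is not a corner. Then $d(x,a)+d(x,b)\geq2d(x,v)$ for every vertex $x$ of $G$.
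\end{lemma}
\begin{proof}
Write $h(u)=d(x,u)$, and suppose that $h(a)+h(b)<2h(v)$. Since $h$ changes by at most $1$ along an edge, we may assume by symmetry that $h(a)=h(v)-1$ and $h(b)\leq h(v)$. Take shortest paths $A$ from $a$ to $x$ and $B$ from $b$ to $x$. The value of $h$ drops at every step of these paths, so neither contains $v$. Let $y$ be the vertex where they first meet (possibly $y=a$). The sections of $A$ and $B$ up to $y$, together with the path $avb$, form a cycle $C$ bounding a disc $D$. Choose $A$ and $B$ so that $D$ has as few faces as possible.

We claim that $D$ has no corners outside $\{a,b,y\}$. Since $av$ and $vb$ are boundary edges of $G$, every face of $G$ at $v$ belongs to $D$, so $v$ is not a corner of $D$. Suppose that $D$ has a corner $u\notin\{a,v,b,y\}$. Then $u$ and its two neighbours on $C$ are consecutive vertices of $A$ or of $B$. These neighbours are not adjacent, so there is a vertex $w$ opposite $u$ in $D$, and replacing $u$ by $w$ gives another shortest path. The new pair of paths still meet at $y$, if not earlier, so the cycle they define lies in $D$ and avoids $u$. It encloses only faces of $D$, and none of those at $u$. This contradicts minimality and proves the claim.

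By Lemma~\ref{corners}, it follows that $p=3$, that $a,b,y$ are distinct, and that $a$ lies on only one face of $D$. This face is a triangle $vaa'$, where $a'$ follows $a$ on $A$. But then $v$ is adjacent to $a'$ and $h(a')=h(v)-2$, which is impossible.
\end{proof}

\section{Recovering the disc}\label{sec:main}
\begin{proof}[Proof of Theorems \ref{main:tri} and \ref{main:quad}]
Let $G$ be a disc with $n$ boundary vertices. We use induction on the number of faces. Every choice below is made using only the boundary distances, so the same choices can be made in any other disc with the same boundary distances.

If $n=p$, then by Lemma~\ref{corners} every boundary vertex lies on only one face, so $G$ is a single face. Assume that $n>p$.

The pairs at distance $1$ give us the subgraph $H$ induced by the boundary vertices. Deleting both ends of a boundary edge leaves $H$ connected, whereas deleting both ends of a chord disconnects it, because chords do not cross. Hence we can identify the chords and the boundary cycle. A chord, if there is one, cuts $G$ into two discs with fewer faces. Distances in each agree with those in $G$, since any excursion into the other disc can be replaced by the chord. So both are determined by induction, and hence so is $G$. We may therefore assume that there are no chords.

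Starting from any boundary vertex $z$, walk along the boundary until first reaching a boundary vertex $v$ at maximum distance from $z$. Its boundary neighbours $a,b$ satisfy $d(z,a)+d(z,b)<2d(z,v)$, so $v$ is a corner by Lemma~\ref{convex}. As there are no chords and $n\geq4$, the vertices $a$ and $b$ are not adjacent. Let $w$ be the vertex opposite $v$. Then $w$ is internal: otherwise, for $p=3$ the edge $vw$ would be a chord, and for $p=4$ both $aw$ and $wb$ would be boundary edges, giving $n=4$.

It follows that $G'=G-v$ is a disc with fewer faces, whose boundary is that of $G$ with $v$ replaced by $w$. Distances in $G'$ agree with those in $G$, because a shortest path passing through $v$ must contain $avb$, which can be replaced by $awb$. So the only boundary distances of $G'$ still to be found are those involving $w$.

Let $N$ be the set of neighbours of $w$ among $a,v,b$, so that $N=\{a,v,b\}$ if $p=3$ and $N=\{a,b\}$ if $p=4$. We claim that every vertex $x\neq v$ satisfies
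\begin{equation}\label{eq:update}
d(x,w)=\max_{u\in N}d(x,u)-1.
\end{equation}
It suffices to find a vertex of $N$ which is further from $x$ than $w$ is. Deleting $v$ reduces the angle at $w$ by at most $2\pi/3$, so $w$ is not a corner of $G'$. Applying Lemma~\ref{convex} to $G'$ gives
\[d(x,a)+d(x,b)\geq 2d(x,w).\]
Thus $a$ or $b$ will do, unless $d(x,a)=d(x,b)=d(x,w)$. For $p=4$ this cannot happen, as $G$ is bipartite. For $p=3$ it means that all three neighbours of $v$ are at distance $d(x,w)$ from $x$. Since $x\neq v$, we then have $d(x,v)=d(x,w)+1$, so $v$ will do. This proves \eqref{eq:update}.

All vertices of $N$ lie on the boundary of $G$, so \eqref{eq:update} supplies the missing boundary distances of $G'$. By induction $G'$ is determined, and we recover $G$ by attaching $v$ and its faces along the path $awb$, as in Figure~\ref{fig:corner}.
\end{proof}

\section{Discs with both kinds of face}
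Haslegrave \cite[Section~4]{Has} showed that reconstruction can fail when triangles and quadrangles are both allowed, even if every internal angle is at least $2\pi$. The proof above shows where the difficulty lies. A boundary vertex on one triangle and one quadrangle has angle $5\pi/6$, so it is a corner, but its two boundary neighbours need not have a second common neighbour. A shortest path then cannot be pushed across this corner, a step we used in both Lemma~\ref{convex} and Section~\ref{sec:main}. In the twelve-sided example of \cite{Has}, every boundary vertex is of this kind.

\begin{thebibliography}{9}
\bibitem{BCC} M.~Blufstein, J.~Chalopin and V.~Chepoi, Boundary rigidity of systolic and Helly complexes, arXiv:2506.13219 (2025).
\bibitem{CC} J.~Chalopin and V.~Chepoi, Boundary rigidity of finite CAT(0) cube complexes, arXiv:2310.04223 (2023).
\bibitem{Che97} V.~Chepoi, Bridged graphs are cop-win graphs: an algorithmic proof, \textit{J. Combin. Theory Ser. B} \textbf{69} (1997), 97--100.
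\bibitem{Che00} V.~Chepoi, Graphs of some CAT(0) complexes, \textit{Adv. in Appl. Math.} \textbf{24} (2000), 125--179.
\bibitem{Has} J.~Haslegrave, Determining triangulations and quadrangulations by boundary distances, arXiv:2111.13556 (2021).
\bibitem{HSTT} J.~Haslegrave, A.~Scott, Y.~Tamitegama and J.~Tan, Boundary rigidity of 3D CAT(0) cube complexes, arXiv:2309.04385 (2023).
\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \textit{Combinatorial Group Theory}, Springer, 1977.
\bibitem{MW} J.~P.~McCammond and D.~T.~Wise, Fans and ladders in small cancellation theory, \textit{Proc. London Math. Soc.} \textbf{84} (2002), 599--644.
\end{thebibliography}

\end{document}
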